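\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,bm,mathtools,fullpage}
\usepackage[square,numbers]{natbib}
\usepackage[hidelinks]{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{recollection}[definition]{Recollection}
\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}
\theoremstyle{plain}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}

\newcommand{\eqdef}{\coloneqq}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\bx}{\bm{x}}
\newcommand{\blam}{\lambda^{\mathbf{2}}\bx.\,}
\newcommand{\at}{\bm{@}\bx}
\newcommand{\tup}[1]{\langle #1\rangle}
\newcommand{\pto}{\to_*}
\newcommand{\To}{\Rightarrow}
\newcommand{\up}{{\uparrow}}
\newcommand{\Bridge}{\mathsf{Bridge}}
\newcommand{\Gel}{\mathsf{Gel}}
\newcommand{\ungel}{\mathsf{ungel}}
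\newcommand{\fst}{\mathsf{fst}}
\newcommand{\snd}{\mathsf{snd}}
\newcommand{\unit}{\mathsf{unit}}
\newcommand{\void}{\mathsf{void}}
\newcommand{\bool}{\mathsf{bool}}
\newcommand{\refl}{\mathsf{refl}}
\newcommand{\id}{\mathsf{id}}
\newcommand{\fib}{\mathsf{fib}}
\newcommand{\Hom}{\mathsf{Hom}}
\newcommand{\Diag}{\mathsf{Diag}}
\newcommand{\Null}{\mathsf{Null}}
\newcommand{\PSh}{\mathsf{PSh}}
\newcommand{\Mul}{\mathsf{Mul}}
\newcommand{\SST}{\mathsf{SST}}
\newcommand{\Rec}{\mathsf{Rec}}
\newcommand{\Bd}{\mathsf{Bd}}
\newcommand{\Rel}{\mathsf{Rel}}
\newcommand{\Fin}{\mathsf{Fin}}
\newcommand{\spl}{\mathsf{split}}
\newcommand{\rel}{\mathsf{rel}}
\newcommand{\slice}{\mathsf{slice}}
\newcommand{\cone}{\mathsf{cone}}

\title{Higher Coherence for Free in Parametric Cubical Type Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the parametric cubical type theory of Cavallo and Harper can express infinitely coherent structures, with no strict equality type, modalities, or additional axioms. It defines semisimplicial types in the entire universe, uniformly in the dimension. For a class of types containing all bridge-discrete types, it defines homotopy coherent diagrams on any small category, and coherence is automatic: a polymorphic construction which acts on morphisms and preserves identities determines a fully coherent functor. We use this to define $(\infty,1)$-categories, to construct the $(\infty,1)$-category of bridge-discrete types, and to prove that the smash product makes the pointed ones a symmetric monoidal $(\infty,1)$-category.
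\end{abstract}

\section{Introduction}

One reason to add internal parametricity to cubical type theory is to tame coherence. Cavallo and Harper \cite{ch19} observed that a polymorphic function between higher inductive types is often determined by very little data, so that laws like the pentagon for the smash product hold for general reasons. The pentagon, however, is only the bottom of an infinite tower of laws, and homotopy theory uses the whole tower. Even to \emph{state} that a monoidal structure is fully coherent is a well-known difficulty in homotopy type theory \cite[\S4.1]{brunerie}.

The difficulty is usually presented through \emph{semisimplicial types}: sequences consisting of a type of points, a family of edges indexed by pairs of points, a family of triangles indexed by their boundaries, and so on. The type of the first $n$ components can be written down for each numeral $n$. The problem is to write it as a function of $n:\mathbb{N}$; see \cite{altenkirch} for a recent account. Existing approaches to infinite coherence extend the theory for the purpose, with a strict equality \cite{2ltt}, a new kind of coinductive type \cite{dtt}, or an axiomatic directed interval \cite{rs,gwb24}.

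We prove that parametric cubical type theory needs no such extension. It can state the whole tower of coherences, and parametricity then supplies the tower. Since we add no axioms, the resulting constructions are programs.

\paragraph{Theory}
We give two independent constructions. The first defines semisimplicial types in an arbitrary universe by ordinary recursion on $\mathbb{N}$. At every numeral, the result is provably equivalent to the expected iterated pair type (Theorem~\ref{thm:sst}).

The second is our main contribution. It handles diagrams of every shape, and it provides a way to build them. Call a type \emph{null} if every function into it from the type of propositions is constant. Every bridge-discrete type is null, and we show that bridge-discrete types are closed under pushouts. Thus the spheres are null, as is everything built from them by pair, function, path and pushout types. Now take a category whose definition is suitably polymorphic, such as the category of simplicial sets, and a family of null types indexed by its objects. We prove that it is a \emph{proposition} for the family to carry an action of morphisms preserving identities, and that all maps between such families are natural (Theorem~\ref{thm:free}). For each small category $C$, we single out a subtype $\Diag(C)$ of these families, and show that every family with an action determines an element of it (Theorem~\ref{thm:completion}). The definition of $\Diag(C)$ mentions no coherence laws. Nevertheless, in every $\infty$-topos it classifies the fully coherent presheaves on $C$ with null values (Theorem~\ref{thm:semantics}). Internally, it satisfies the recursion by matching objects expected of such presheaves (Theorems~\ref{thm:reedy} and~\ref{thm:limit}).

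\paragraph{Applications}
We define $(\infty,1)$-categories with an arbitrary type of objects and null hom-types, and prove a general theorem for constructing them (Theorem~\ref{thm:nerve}). It yields the $(\infty,1)$-category of bridge-discrete types. It also shows that, in a suitably polymorphic univalent category with null hom-types, the unit laws imply associativity together with all of its coherences (Corollary~\ref{cor:linked}). Finally, we return to the motivating example of \cite{ch19}, and prove as a single internal theorem that the smash product of pointed bridge-discrete types is symmetric monoidal in the full sense of Lurie (Theorem~\ref{thm:smash}). To our knowledge, this is the first construction of the fully coherent structure in a type theory.

\paragraph{Outline}
Section~\ref{sec:imports} lists the results we import, and Section~\ref{sec:sst} constructs semisimplicial types. Section~\ref{sec:null} introduces null types and contains the last use of a bridge variable. Section~\ref{sec:free} proves that functoriality is automatic, and Section~\ref{sec:diagrams} develops diagrams. Higher categories are defined in Section~\ref{sec:cats}, with examples in Section~\ref{sec:examples}. We discuss earlier work and the limits of our results in Section~\ref{sec:related}. Appendix~\ref{app:semantics} contains the one semantic argument.

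\section{Imports from parametric cubical type theory}
\label{sec:imports}

We reason in the proof theory of \cite[\S8]{ch19}, with natural numbers, pushouts and propositional truncations \cite{hits}. In place of a single universe we use a cumulative hierarchy $\UU=\UU_0,\UU_1,\ldots$, as envisaged in \cite[Appendix B]{ch19}. We write $(a:A)\to B$ and $(a:A)\times B$ for function and pair types, $a=b$ for the \emph{path} type, $\doteq$ for the exact equality judgment, and $\fib_f(b)$ for a homotopy fiber. Univalence and its standard consequences \cite{hott} are used freely.

For a type $A$ depending on a bridge variable $\bx$, the type $\Bridge_{\bx.A}(a_0,a_1)$ contains the abstractions $\blam a$ with the given endpoints. A bridge $q$ may be applied, as $q\at$, to a variable fresh for it. Abstraction and application satisfy exact $\beta$ and $\eta$ rules.

\begin{recollection}[{\cite[\S6]{ch19}}]
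\label{rec:compound}
A bridge of pairs is equivalently a pair of bridges, by projection. A bridge of paths is equivalently a path of bridges, by exchange of binders. For functions, the map $k\mapsto\lambda a_0.\lambda a_1.\lambda q.\blam(k\at)(q\at)$ is an equivalence
\[
\Bridge_{\bx.(a:A)\to B}(f_0,f_1)\simeq(a_0)(a_1)(q:\Bridge_{\bx.A}(a_0,a_1))\to\Bridge_{\bx.B[q\at/a]}(f_0a_0,f_1a_1).
\]
\end{recollection}

\begin{recollection}[Relativity {\cite[\S9]{ch19}}]
\label{rec:relativity}
A relation $R:A\times B\to\UU$ determines a type $\Gel_{\bx}(A,B,R)$ with endpoints $A$ and $B$. The map $q\mapsto\ungel(\bx.q\at)$ is an equivalence $\Bridge_{\bx.\Gel_{\bx}(A,B,R)}(a,b)\simeq R\tup{a,b}$. The map sending $C:\Bridge_{\UU}(A,B)$ to the relation $\Bridge_{\bx.C\at}(-,-)$ is an equivalence.
\end{recollection}

\begin{recollection}[{\cite[\S10, \S11.3]{ch19}}]
\label{rec:discrete}
Write $PA\eqdef(a_0,a_1:A)\times\Bridge_A(a_0,a_1)$. A type $A$ is \emph{bridge-discrete} when the canonical maps from its paths to its bridges are equivalences. By singleton contractibility, this says that the map $\delta_A:A\to PA$ forming constant bridges is an equivalence. The types $\void$, $\unit$ and $\bool$ are bridge-discrete, and bridge-discrete types are closed under pair, function and path types.
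\end{recollection}

\begin{lemma}
\label{lem:bridge-equiv}
An equivalence $e:A\simeq B$ depending on $\bx$ induces equivalences between the bridge types of $A$ and of $B$, by $q\mapsto\blam e(q\at)$.
\end{lemma}
\begin{proof}
Functions depending on $\bx$ act on the total types $(a_0)\times(a_1)\times\Bridge_{\bx.A}(a_0,a_1)$, and the action preserves identities, composites and homotopies. So $e$ induces an equivalence of total types. It lies over an equivalence of the types of endpoints, hence is an equivalence on fibers.
\end{proof}

\section{Semisimplicial types}
\label{sec:sst}

We follow the geometric description of Kolomatskaia and Shulman \cite{dtt}. A vertex $z$ of a semisimplicial type $X$ determines a \emph{slice}, a semisimplicial type over $X$ whose simplices are the cones with apex $z$. A family over a type is a relation between that type and $\unit$, so the slice can be recorded as a bridge from $X$ to the terminal semisimplicial type. We will see that this bridge is all the data one needs to carry through a recursion on dimension.

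\subsection{Definition}

Given $T:\UU_1$ and $M:T\to\UU$, write $T^+\eqdef(X:T)\times(MX\to\UU)$. By Recollections~\ref{rec:compound} and~\ref{rec:relativity}, we have an equivalence $\spl$ from $\Bridge_{T^+}(\tup{X_0,Y_0},\tup{X_1,Y_1})$ to
\[
(p:\Bridge_T(X_0,X_1))\times\big((a)(b)(q:\Bridge_{\bx.M(p\at)}(a,b))\to Y_0a\to Y_1b\to\UU\big).
\]
It sends $k$ to the pair of $\blam\fst(k\at)$ and the family $(a,b,q,a',b')\mapsto\Bridge_{\bx.\snd(k\at)(q\at)}(a',b')$.

\begin{definition}
A \emph{stage} is a tuple
\[
T:\UU_1,\quad M:T\to\UU,\quad t:T,\quad Z:T^+\to\UU,\quad S:(X:T^+)\to ZX\to\Bridge_T(\fst(X),t).
\]
The \emph{initial stage} has $T\eqdef\unit$, $MX\eqdef\unit$, $t\eqdef\star$, $Z\tup{X,Y}\eqdef Y\star$, and constant bridges for $S$. The \emph{successor} of a stage has $T'\eqdef T^+$, $t'\eqdef\tup{t,\lambda\_.\unit}$, $Z'\tup{X,W}\eqdef ZX$, and
\begin{align*}
M'X&\eqdef(z:ZX)\times(a:M(\fst(X)))\times(a':\snd(X)a)\times(b:Mt)\times\Bridge_{\bx.M(SXz\at)}(a,b),\\
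S'\tup{X,W}z&\eqdef\spl^{-1}\tup{SXz,\ \lambda a.\lambda b.\lambda q.\lambda a'.\lambda\_.\,W\tup{z,a,a',b,q}}.
\end{align*}
Stages form a type in $\UU_2$, so recursion gives a stage for each $n:\mathbb{N}$. We call its first two components $\SST_n$ and $M_n$.
\end{definition}

The five components stand for truncated semisimplicial types, boundaries of the next simplex, the terminal object, vertices, and slices. For a variable $n$ we have $\SST_{n+1}\doteq(X:\SST_n)\times(M_nX\to\UU)$. The type of untruncated semisimplicial types is the limit of the tower of first projections.

\subsection{Correctness}

In this subsection $n$ and $k$ are numerals, and a \emph{record} is an iterated pair type. The traditional definition sets $\Rec_0\eqdef\unit$ and $\Rec_{n+1}\eqdef(A:\Rec_n)\times(\Bd_nA\to\UU)$. We write $A_0,\ldots,A_{n-1}$ for the components of $A:\Rec_n$. The record $\Bd_nA$ has a field $a_\sigma:A_{|\sigma|-1}(a_{\partial\sigma})$ for each nonempty proper subset $\sigma$ of $\{0,\ldots,n\}$. Here $a_{\partial\sigma}$ is the tuple of fields indexed by the nonempty proper subsets of $\sigma$, renumbered in order.

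\begin{theorem}
\label{thm:sst}
For every numeral $n$, there is a closed path $\tup{\SST_n,M_n}=\tup{\Rec_n,\Bd_n}$. In particular, $\SST_n\simeq\Rec_n$.
\end{theorem}
\begin{proof}
We first describe bridges of records. For $A,B:\Rec_n$, let $\Rel_n(A,B)$ be the record of families
\[
R_k:(a:\Bd_kA)(b:\Bd_kB)\to\Bd^R_k(a,b)\to A_ka\to B_kb\to\UU\qquad(k<n),
\]
where $\Bd^R_k(a,b)$ has a field $r_\sigma:R_{|\sigma|-1}(a_{\partial\sigma},b_{\partial\sigma},r_{\partial\sigma},a_\sigma,b_\sigma)$ for each field $a_\sigma$ of $a$. Given $p:\Bridge_{\Rec_n}(A,B)$, define $\rel_n(p):\Rel_n(A,B)$ one component at a time by
\[
\rel_n(p)_k(a,b,r,a',b')\eqdef\Bridge_{\bx.(p\at)_k(r\at)}(a',b'),
\]
where $r\at$ is the tuple of the $r_\sigma\at$. This is well-typed because selecting fields commutes exactly with applying each field to $\bx$. The map $r\mapsto\blam r\at$ is an equivalence
\[
\Bd_n^{\rel_n(p)}(a,b)\simeq\Bridge_{\bx.\Bd_n(p\at)}(a,b),
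\]
whose inverse $\iota$ projects each field. By construction, $\rel_{n+1}$ is $\spl$ followed by $\rel_n$ on the first component and reindexing along $\iota^{-1}$ on the second. By induction, every $\rel_n$ is an equivalence.

Next we describe slices. Let $1_n:\Rec_n$ be the record whose families are constantly $\unit$. For $A:\Rec_{n+1}$ and $z:A_0\star$, define $\slice_n(A,z):\Rel_n(\fst(A),1_n)$ by
\[
\slice_n(A,z)_k(a,b,r,a',b')\eqdef A_{k+1}(\cone(z,a,a',r)).
\]
The boundary $\cone(z,a,a',r)$ has $z$ at $\{0\}$ and $a'$ at $\{1,\ldots,k+1\}$. For each nonempty proper $\sigma\subset\{0,\ldots,k\}$, it has $a_\sigma$ at the shifted set $\sigma+1$ and $r_\sigma$ at $\{0\}\cup(\sigma+1)$. The field $r_\sigma$ has the required type by the definition of the earlier components of the slice. Note that this lists each field of a boundary exactly once.

We now prove by induction that the $n$th stage is path-equal to one of the form
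\[
\tup{\Rec_n,\Bd_n,1_n,\lambda A.A_0\star,s},\quad\text{with paths}\quad h_{A,z}:\rel_n(sAz)=\slice_n(A,z).
\]
This is clear for $n=0$. Assuming it for $n$, it suffices to treat the successor of the displayed stage. Its components $T',t',Z'$ are already as required. Define $\mu_A:M'A\to\Bd_{n+1}A$ by
\[
\mu_A\tup{z,a,a',b,q}\eqdef\cone(z,a,a',h_*(\iota q)),
\]
where $h_*$ is transport along $h_{A,z}$. This is an equivalence: $\iota$ and $h_*$ are equivalences, $b$ ranges over the contractible type $\Bd_n1_n$, and $\cone$ rearranges fields. By univalence, we may replace $M'$ by $\Bd_{n+1}$, and $S'$ by $s'\tup{A,W}z\eqdef S'\tup{A,W\circ\mu_A}z$. The description of $\rel_{n+1}$ through $\spl$ gives
\[
\rel_{n+1}(s'\tup{A,W}z)=\tup{\rel_n(sAz),\ (a,b,r,a',b')\mapsto W(\cone(z,a,a',h_*r))}.
\]
For any path $h:R=R'$ in $\Rel_n$ and any last component $F$ over $R'$, path induction gives $\tup{R,F\circ h_*}=\tup{R',F}$. So the right-hand side is path-equal to $\slice_{n+1}(\tup{A,W},z)$, which completes the induction.
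\end{proof}

\section{Null types}
\label{sec:null}

A type of coherent structures is most useful when there is a general way to construct its elements. For this we isolate one consequence of parametricity, which can be stated without bridges. Let $\Omega:\UU_1$ be the set of propositions in $\UU$.

\begin{definition}
A type $A$ is \emph{null} when the map $A\to(\Omega\to A)$ forming constant functions is an equivalence. In any type $T$, a \emph{link} from $a$ to $b$ is a function $\ell:\Omega\to T$ with $\ell\top=a$ and $\ell\bot=b$. We write $a\sim b$ for the type of finite zigzags of links from $a$ to $b$. A type $T$ is \emph{negligible} when there is some $t_0:T$ with a term of type $(t:T)\to t\sim t_0$.
\end{definition}

\begin{lemma}
\label{lem:null}
\leavevmode
\begin{enumerate}
\item $A$ is null if and only if $(g:\Omega\to A)\to g\bot=g\top$ is inhabited.
\item Propositions are null. Null types are closed under pair types, path types, and function types with arbitrary domain, hence under pullbacks and limits of towers.
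\item If $Z$ is null and $g:T\to Z$, then $a\sim b$ implies $ga=gb$.
\item If $p:T\to B$ has negligible fibers and $G$ is a family of null types over $B$, then precomposition is an equivalence $((b:B)\to Gb)\simeq((t:T)\to G(pt))$.
\end{enumerate}
\end{lemma}
\begin{proof}
For the nontrivial direction of (1), apply the hypothesis to $\psi\mapsto g(\varphi\wedge\psi)$ to get $g\bot=g\varphi$ for every $\varphi$. Evaluation at $\bot$ is then a quasi-inverse to the constant-function map. Part (2) holds for the types null with respect to any inhabited type \cite[\S2]{rss}. For (3), apply (1) to $g\circ\ell$ for each link $\ell$. The map in (4) is the product over $b$ of the constant-function maps $Gb\to(\fib_p(b)\to Gb)$. By (3), evaluation at $t_0$ is a quasi-inverse to each of these.
\end{proof}

Under excluded middle, only propositions are null. Relativity provides many more examples.

\begin{theorem}
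\label{thm:discrete-null}
Every bridge-discrete type is null.
\end{theorem}
\begin{proof}
Applying truncation $\UU\to\Omega$ to $\Gel_{\bx}(\void,\unit,\lambda\_.\unit)$ gives a bridge in $\Omega$ whose endpoints are path-equal to $\bot$ and $\top$. Any $g:\Omega\to A$ sends it to a bridge in $A$. When $A$ is bridge-discrete this yields a path $g\bot=g\top$, so Lemma~\ref{lem:null}(1) applies.
\end{proof}

\begin{theorem}
\label{thm:pushout}
A pushout of bridge-discrete types is bridge-discrete.
\end{theorem}
\begin{proof}
For a type $R$, put $G_{\bx}\eqdef\Gel_{\bx}(\unit,\unit,\lambda\_.R)$ and $\Phi(D)\eqdef\Bridge_{\bx.D\to G_{\bx}}(\lambda\_.\star,\lambda\_.\star)$. Recollections~\ref{rec:compound} and~\ref{rec:relativity} give $\Phi(D)\simeq(PD\to R)$. Under this equivalence, precomposition with $\delta_D$ becomes
\[
\rho_D:\Phi(D)\to(D\to R),\qquad\rho_D(k)\eqdef\lambda d.\,\ungel(\bx.(k\at)d).
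\]
So $D$ is bridge-discrete if and only if $\rho_D$ is an equivalence for every $R$. A function $f:D'\to D$ acts on $\Phi$ by $k\mapsto\blam(k\at)\circ f$. The maps $\rho$ commute exactly with this action, also when $f$ depends on a path variable.

Let $Q$ be the pushout of $B\leftarrow A\to C$. Restriction along the constructors is an equivalence from $Q\to G_{\bx}$ to the type of cocones in $G_{\bx}$. By Lemma~\ref{lem:bridge-equiv} and the description of bridges of pairs and paths, restriction along the constructors is therefore an equivalence $\Phi(Q)\simeq\Phi(B)\times_{\Phi(A)}\Phi(C)$. It is likewise an equivalence $(Q\to R)\simeq(B\to R)\times_{A\to R}(C\to R)$. By the exact commutation, these identify $\rho_Q$ with the map of pullbacks induced by $\rho_A,\rho_B,\rho_C$. If those three are equivalences, so is $\rho_Q$.
\end{proof}

In particular, finite sets and spheres are bridge-discrete. So is the smash product of pointed bridge-discrete types $X$ and $Y$, being the pushout of $\bool\leftarrow X+Y\to X\times Y$.

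From here on, our arguments are those of ordinary homotopy type theory. Parametricity enters only through the two theorems above.

\section{Functoriality}
\label{sec:free}

A typical free theorem is proved by turning a function $f:c\to d$ into a bridge from $c$ to $d$, through which $f$ factors. We make the corresponding property of links into a definition. Fix a universe $\VV$ containing $\Omega$, and write $\Null$ for the null types in $\VV$. We take $\VV$ large enough to contain the categories and index types under discussion.

\begin{definition}
A \emph{linked category} $K$ consists of a type of objects, types $\Hom(c,d)$, identities, composition, paths witnessing the two unit laws, and for each $f:\Hom(c,d)$ a zigzag
\[
\tup{c,\id,f}\sim\tup{d,f,\id}\qquad\text{in}\qquad(e:K)\times\Hom(c,e)\times\Hom(e,d).
\]
\end{definition}

We ask for neither truncation nor associativity. The opposite of a linked category is linked.

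\begin{lemma}
\label{lem:linked}
The following are linked categories.
\begin{enumerate}
\item The category $\PSh(C)$ of presheaves of sets in $\UU$ on a small category $C$.
\item The pointed null types in $\UU$, with pointed maps.
\item The subsets of the vertices of a directed graph that are closed under following edges, ordered by inclusion.
\end{enumerate}
\end{lemma}
\begin{proof}
For a function $f:c\to d$ and $\varphi:\Omega$, set
\[
e_\varphi\eqdef(y:d)\times(\varphi\to\fib_f(y)),\qquad u_\varphi x\eqdef\tup{fx,\lambda\_.\tup{x,\refl}},\qquad v_\varphi\eqdef\fst.
\]
Then $v_\varphi\circ u_\varphi=f$, and both $u_\top$ and $v_\bot$ are equivalences. By univalence, $\varphi\mapsto\tup{e_\varphi,u_\varphi,v_\varphi}$ is a link from $\tup{c,\id,f}$ to $\tup{d,f,\id}$. For (1), perform this construction at each object of $C$. For (2), note that $e_\varphi$ is null, and point it by the image of the basepoint of $c$. For (3), the construction sends $S\subseteq S'$ to $\{w\in S'\mid\varphi\to w\in S\}$, which is again closed.
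\end{proof}

\begin{definition}
An \emph{action} on a family $F:K\to\VV$ assigns an element $x\cdot f:Fc$ to each $x:Fd$ and $f:\Hom(c,d)$, together with paths $x\cdot\id=x$. A \emph{wild presheaf} is a family with an action. A \emph{presheaf} is a wild presheaf whose values are null. For any two families, we write $F\To G$ for the plain function type $(k:K)\to Fk\to Gk$.
\end{definition}

The representable family $h_d\eqdef\Hom(-,d)$ is a wild presheaf under composition.

\begin{theorem}[Functoriality for free]
\label{thm:free}
Let $F,G$ be wild presheaves on a linked category.
\begin{enumerate}
\item If $Gc$ is null, then $\alpha(x\cdot f)=\alpha(x)\cdot f$ for all $\alpha:F\To G$, $x:Fd$ and $f:\Hom(c,d)$.
\item If $G$ is a presheaf, evaluation at $\id$ is an equivalence $(h_d\To G)\simeq Gd$, and $x\cdot(g\circ f)=(x\cdot g)\cdot f$ in $G$.
\item If $Z$ is null, evaluation at $c$ and $\id$ is an equivalence
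\[
\big((k:K)\to Fk\to\Hom(c,k)\to Z\big)\simeq(Fc\to Z).
\]
\item The type of actions on a family of null types is a proposition. Presheaves are closed under pointwise products, pullbacks, and limits of towers.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) The function $\tup{e,u,v}\mapsto\alpha(x\cdot v)\cdot u$ has the null codomain $Gc$. By Lemma~\ref{lem:null}(3), it takes equal values at $\tup{c,\id,f}$ and $\tup{d,f,\id}$. Up to unit laws, these are the two sides of the equation.

(2) Send $x:Gd$ to the map $f\mapsto x\cdot f$. Evaluating this at $\id$ returns $x$. Conversely, (1) gives $\alpha(f)=\alpha(\id\circ f)=\alpha(\id)\cdot f$ for any $\alpha:h_d\To G$. The composition law is (1) for the map $g\mapsto x\cdot g$.

(3) Send $t:Fc\to Z$ to $\lambda k.\lambda x.\lambda f.\,t(x\cdot f)$. One composite is the identity by the unit law. For the other, we need $\beta\,c\,(x\cdot f)\,\id=\beta\,k\,x\,f$ for each $\beta$ in the left-hand type. This follows from Lemma~\ref{lem:null}(3) applied to $\tup{e,u,v}\mapsto\beta\,e\,(x\cdot v)\,u$.

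(4) An action on $G$ is precisely a section of each evaluation map $(h_d\To G)\to Gd$. If $G$ is null and has an action, these maps are equivalences by (2), so their sections form a contractible type. Thus a null family is a presheaf just when its evaluation maps are equivalences. This condition passes to pointwise limits, since $h_d\To-$ preserves them and evaluation commutes exactly with maps of families.
\end{proof}

The proof constructs only one level of paths. This suffices because a map with a quasi-inverse is an equivalence, and being an equivalence is a proposition. We never need to know \emph{which} naturality path part (1) provides.

\section{Diagrams}
\label{sec:diagrams}

A category such as the simplex category is not itself linked, but it sits inside a linked category. We define its diagrams to be the presheaves on the larger category that are determined by their values on the smaller. Informally, a diagram $X$ on $C$ is represented by the family sending each $W:\PSh(C)$ to the type of coherent maps from $W$ to $X$.

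\subsection{Definition}

Fix a linked category $K$ and a family of its objects, indexed by a type $I$. We write $i$ also for the object indexed by $i:I$.

\begin{definition}
A map $\alpha:F\To F'$ of wild presheaves is an \emph{$I$-equivalence} when it is an equivalence at every $i:I$. A \emph{diagram on $I$} is a presheaf $X$ such that precomposition $(F'\To X)\to(F\To X)$ is an equivalence for every $I$-equivalence. Diagrams form a subtype $\Diag(K;I)$ of $K\to\VV$. For a small category $C$, we write $\Diag(C)$ for the case where $K$ is $\PSh(C)$ and $I$ is the family of representables.
\end{definition}

A diagram on $I$ is also a diagram on any larger family.

\begin{lemma}
\label{lem:diagrams}
\leavevmode
\begin{enumerate}
\item For $Z:I\to\Null$, the family $R_IZ\eqdef\lambda k.\,(i:I)\to\Hom(i,k)\to Zi$ is a diagram on $I$.
\item Diagrams on $I$ are closed under pointwise products, pullbacks, and limits of towers.
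\item An $I$-equivalence between diagrams on $I$ is an equivalence at every object.
\end{enumerate}
\end{lemma}
\begin{proof}
The family $R_IZ$ is null and has the action $(z\cdot f)\,i\,g\eqdef z\,i\,(f\circ g)$. By Theorem~\ref{thm:free}(3), evaluation is an equivalence
\begin{equation}
\label{eq:cofree}
(F\To R_IZ)\simeq\big((i:I)\to Fi\to Zi\big).
\end{equation}
It commutes with precomposition in $F$, which proves (1). Part (2) follows from Theorem~\ref{thm:free}(4), as $F\To-$ preserves pointwise limits. For (3), let $e:X\To X'$ be the map. Since $X$ is a diagram, there is an $r$ with $re=\id$. Then $ere=e$, so $er=\id$ since $X'$ is a diagram.
\end{proof}

\begin{definition}
Let $X$ be a presheaf, $J$ a family of objects, and $Y:(j:J)\to Xj\to\Null$. The \emph{extension} of $X$ by $Y$ is the family
\[
(X.Y)k\eqdef(x:Xk)\times\big((j:J)(g:\Hom(j,k))\to Y\,j\,(x\cdot g)\big).
\]
\end{definition}

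The extension is the pullback of the projection $R_J(\lambda j.(x:Xj)\times Yjx)\To R_J(\lambda j.Xj)$ along the map $X\To R_J(\lambda j.Xj)$ given by the action. So if $X$ is a diagram on a family containing $J$, then so is $X.Y$.

Suppose now that $\alpha:F\To X$ is a map from a wild presheaf which is null on $J$. We may take $Y$ to be the fibers of $\alpha$. Then $\alpha$ lifts through the first projection to
\begin{equation}
\label{eq:lift}
\alpha^+:F\To X.\fib_\alpha,\qquad\alpha^+(a)\eqdef\tup{\alpha a,\ \lambda j.\lambda g.\tup{a\cdot g,\nu}},
\end{equation}
where $\nu:\alpha(a\cdot g)=\alpha(a)\cdot g$ is given by Theorem~\ref{thm:free}(1).

\begin{theorem}[Coherence for free]
\label{thm:completion}
Let $F$ be a wild presheaf with $Fi$ null for each $i:I$. Then there is a diagram $LF$ on $I$ with an $I$-equivalence $\eta:F\To LF$, and the type of such pairs is contractible.
\end{theorem}
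\begin{proof}
Define diagrams $X_n$ on $I$ and maps $\eta_n:F\To X_n$ by recursion. Let $X_0$ be constantly $\unit$, and set $X_{n+1}\eqdef X_n.\fib_{\eta_n}$ and $\eta_{n+1}\eqdef\eta_n^+$, with $J\eqdef I$. The projections $p_n:X_{n+1}\To X_n$ satisfy $p_n\eta_{n+1}\doteq\eta_n$. Let $LF$ be the limit of this tower, which is a diagram, and let $\eta$ be the induced map.

Fix $i:I$, and define $r_n:X_{n+1}i\to Fi$ by $r_n\tup{x,w}\eqdef\fst(w\,i\,\id)$. The second component of $w\,i\,\id$ and the unit laws give
\[
\eta_n(r_n\tup{x,w})=x\cdot\id=p_n\tup{x,w},\qquad r_n(\eta_{n+1}a)=a\cdot\id=a.
\]
By the first equation, $(LF)i$ is also the limit of the refined tower
\[
\cdots\to X_2i\xrightarrow{r_1}Fi\xrightarrow{\eta_1}X_1i\xrightarrow{r_0}Fi\xrightarrow{\eta_0}X_0i.
\]
Omitting the stages $X_ni$ does not change the limit, and by the second equation it leaves a tower of equivalences. So the map $(LF)i\to X_1i\to Fi$ is an equivalence. Its composite with $\eta$ is $r_0\eta_1=\id$, so $\eta$ is an equivalence at $i$.

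Given two such pairs $\tup{X,\eta}$ and $\tup{X',\eta'}$, there is an $e:X\To X'$ with $e\eta=\eta'$, because $X'$ is a diagram. This $e$ is an $I$-equivalence, hence an equivalence by Lemma~\ref{lem:diagrams}(3). By univalence, the two pairs are equal.
\end{proof}

We call $LF$ the \emph{completion} of $F$. By Theorem~\ref{thm:free}(1), it has the same action as $F$ on morphisms between objects of $I$. For example, to construct a simplicial type it is enough to assign a type to each simplicial set, null on the simplices, together with restriction maps preserving identities. The next theorem, proved in Appendix~\ref{app:semantics}, confirms that the result is a fully coherent functor.

\begin{theorem}
\label{thm:semantics}
Interpret homotopy type theory in a Grothendieck $\infty$-topos $\mathcal{E}$, and let $C$ be a small category in the metatheory. For every object $\Gamma$, the space of maps $\Gamma\to\Diag(C)$ is equivalent to the space of $\infty$-functors $C^{\mathrm{op}}\to\mathcal{E}/\Gamma$ whose values are $\VV$-small and null.
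\end{theorem}

\begin{remark}
In simplicial spaces, every constant object $A$ is null. Indeed, $A\simeq A^{\Delta^1}$, and the inclusion of a vertex of $\Delta^1$ is classified by an edge of $\Omega$ joining $\bot$ to $\top$. So in this model, every coherent diagram of ordinary homotopy types is a point of $\Diag(C)$.
\end{remark}

\subsection{Matching objects}

There is also an internal test of correctness. When objects are added one dimension at a time, a diagram should be extended by giving a family of types over its boundaries.

\begin{theorem}
\label{thm:reedy}
Let $I$ and $J$ be families of objects. Suppose $\Hom(j,i)$ is empty for all $j:J$ and $i:I$, and $(j':J)\times\Hom(j',j)$ is contractible for all $j:J$. Then extension is an equivalence
\[
(X:\Diag(K;I))\times\big((j:J)\to Xj\to\Null\big)\simeq\Diag(K;I+J).
\]
\end{theorem}
\begin{proof}
For $X:\Diag(K;I)$, let $D_X$ be the type of diagrams $Z$ on $I+J$ equipped with an $I$-equivalence $\pi:Z\To X$. By Theorem~\ref{thm:completion}, the projection $(X)\times D_X\to\Diag(K;I+J)$ is an equivalence. By the first hypothesis, $\fst:X.Y\To X$ is an $I$-equivalence. So it suffices to show that $Y\mapsto\tup{X.Y,\fst}$ is an equivalence onto $D_X$. We claim that taking the fibers of $\pi$ at the objects of $J$ is a quasi-inverse.

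By the second hypothesis, the fiber of $\fst$ at $x:Xj$ is equivalent to $Y\,j\,(x\cdot\id)$, hence to $Yjx$. This gives one inverse condition. For the other, let $\tup{Z,\pi}:D_X$ and consider the map $\pi^+:Z\To X.\fib_\pi$ over $X$ from \eqref{eq:lift}. It is an $I$-equivalence because $\pi$ and $\fst$ are. At $j:J$, the map $\tup{x,w}\mapsto\fst(w\,j\,\id)$ is the composite of equivalences
\[
(X.\fib_\pi)j\simeq(x:Xj)\times\fib_\pi(x\cdot\id)\simeq Zj,
\]
and it sends $\pi^+z$ to $z\cdot\id=z$. So $\pi^+$ is an $(I+J)$-equivalence between diagrams, and therefore an equivalence.
\end{proof}

\begin{theorem}
\label{thm:limit}
Given families of objects $J_n$ for $n:\mathbb{N}$, put $I_n\eqdef(m<n)\times J_m$ and $I\eqdef(m:\mathbb{N})\times J_m$. Then $\Diag(K;I)$ is the limit of the types $\Diag(K;I_n)$ along completion.
\end{theorem}
\begin{proof}
By Theorem~\ref{thm:completion}, an element of the limit is a tower of diagrams $X_n$ on $I_n$ joined by $I_n$-equivalences $p_n:X_{n+1}\To X_n$. Consider triples consisting of such a tower, a diagram $Z$ on $I$, and a cone $q_n:Z\To X_n$ in which each $q_n$ is an $I_n$-equivalence. We show that the projections to the tower and to $Z$ both have contractible fibers.

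Fix the tower. Its limit is a diagram on $I$ whose $n$th projection is an $I_n$-equivalence. So a cone of the stated kind is an $I$-equivalence from $Z$ to this limit, which is the same as an equivalence. The remaining data thus form a singleton type.

Now fix $Z$. Each pair $\tup{X_n,q_n}$ ranges over a contractible type by Theorem~\ref{thm:completion}. So does $p_n$ with its path $p_nq_{n+1}=q_n$, since $q_{n+1}$ is an $I_n$-equivalence and $X_n$ is a diagram on $I_n$. This $p_n$ is automatically an $I_n$-equivalence.
\end{proof}

\section{Higher categories}
\label{sec:cats}

We present $(\infty,1)$-categories as complete semi-Segal types, following Capriotti and Kraus \cite{ck}. A universe is not null, so it cannot be a value of a diagram. We therefore move the type of objects into the index category.

\subsection{Definition}

For a type $O$, let $K_O$ be the category of semisimplicial sets $W$ with a labelling $o:W_0\to O$ of their vertices. A morphism $\tup{V,o'}\to\tup{W,o}$ is a map $f$ with a path $o'=o\circ f_0$. By path induction, we need only ever consider morphisms $\tup{V,o\circ f_0}\to\tup{W,o}$ with the trivial path. Any factorization $f=v\circ u$ lifts to $K_O$ by labelling the middle object with $o\circ v_0$, and the trivial factorizations lift to the trivial ones. Hence the links of Lemma~\ref{lem:linked}(1) make $K_O$ a linked category.

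\begin{definition}
A \emph{semisimplicial diagram over $O$} is a diagram $X$ on the family of all labelled simplices $\tup{\Delta^n,o}$ in $K_O$. We write $X(o_0,\ldots,o_n)$ for its values there.
\end{definition}

Theorems~\ref{thm:reedy} and~\ref{thm:limit} apply with $J_n$ the labelled $n$-simplices. They present $X$ as a sequence of families of null types. The $n$th family is indexed by the values at labelled $n$-simplices of the diagram built from the earlier families. The next lemma shows that those values are the usual boundaries, glued from faces. We leave labellings implicit.

\begin{lemma}
Let $X$ be a diagram on the labelled simplices of dimension less than $n$. Then $X\Delta^n\simeq X(\partial\Delta^n)$, the type $X\varnothing$ is contractible, and $X(V\cup V')\simeq XV\times_{X(V\cap V')}XV'$ for subobjects $V,V'$ of any $W$.
\end{lemma}
\begin{proof}
We have $XV\simeq(h_V\To X)$. The inclusions of wild presheaves
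\[
h_{\partial\Delta^n}\To h_{\Delta^n},\qquad(\lambda\_.\void)\To h_\varnothing,\qquad h_V\cup h_{V'}\To h_{V\cup V'}
\]
are equivalences at simplices of dimension less than $n$, so they induce equivalences on maps into $X$. The disjunction of two propositions is their join, so $h_V\cup h_{V'}$ is the pointwise pushout of $h_V$ and $h_{V'}$ under $h_{V\cap V'}$.
\end{proof}

\begin{definition}
A semisimplicial diagram $X$ over $O$ is \emph{Segal} when restriction to consecutive edges is an equivalence $X(o_0,\ldots,o_n)\simeq\prod_{m<n}X(o_m,o_{m+1})$ for all $n\ge0$ and all labellings. We then write $\Hom(o,o')\eqdef X(o,o')$. Composition is given by inverting this map for $n=2$ and restricting to the remaining edge. A morphism is \emph{invertible} when pre- and postcomposition with it are equivalences. An \emph{$(\infty,1)$-category} is a type $O$ with a Segal diagram that is \emph{univalent}: for each $o$, the type of objects $o'$ with an invertible morphism from $o$ to $o'$ is contractible.
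\end{definition}

\subsection{Nerves}

An $n$-simplex in the category of types should be a diagram on the ordinal with $n+1$ elements. To obtain coherence in $n$, we state this polymorphically in a semisimplicial set $W$.

Let $D(W)$ be the linked category of subsets of $W_0$ closed under following edges. Let $\up w$ be the least such subset containing $w$, so that $W_0$ indexes a family of objects. For $A:W_0\to\Null$, define
\[
N(W,A)\eqdef(X:\Diag(D(W);W_0))\times\big((w:W_0)\to Aw\simeq X(\up w)\big).
\]
Given $\xi:N(W,A)$ and $w'\in\up w$, the action of $\up w'\subseteq\up w$ gives a function $\xi_{w,w'}:Aw\to Aw'$. By Theorem~\ref{thm:free}(2), we have $\xi_{w,w''}=\xi_{w',w''}\circ\xi_{w,w'}$.

\begin{lemma}
\label{lem:restriction}
For $f:V\to W$ and $\xi:N(W,A)$, there is an element $\xi\cdot f:N(V,A\circ f_0)$. This operation satisfies $\xi\cdot\id=\xi$ and $(\xi\cdot f)_{v,v'}=\xi_{f_0v,f_0v'}$.
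\end{lemma}
\begin{proof}
Let $f_!:D(V)\to D(W)$ send a subset to the closure of its image. It is monotone, and $f_!(\up v)=\up(f_0v)$. If $\xi=\tup{X,e}$, then $X\circ f_!$ is a presheaf on $D(V)$. We take its completion, with the equivalences
\[
A(f_0v)\simeq X(\up(f_0v))\simeq X(f_!(\up v))\xrightarrow{\ \eta\ }L(X\circ f_!)(\up v).
\]
The equation for $(\xi\cdot f)_{v,v'}$ is the naturality of $\eta$. For the unit law, $D(W)$ is a set, so we may replace $\id_!$ and its paths $\id_!(\up w)=\up w$ by the identity function and trivial paths. Then $\xi\cdot\id$ is $\tup{LX,\eta\circ e}$. As $X$ is a diagram, $\eta$ is an equivalence, and univalence gives $\tup{LX,\eta\circ e}=\tup{X,e}$.
\end{proof}

\begin{lemma}
\label{lem:chains}
The map $\xi\mapsto(\xi_{m,m+1})_{m<n}$ is an equivalence $N(\Delta^n,A)\simeq\prod_{m<n}(A_m\to A_{m+1})$.
\end{lemma}
\begin{proof}
Here $\up m=\{m,\ldots,n\}$. For $m\le n+1$, let $I_m$ be the family of the $\up w$ with $w\ge m$, and define $N_m$ like $N(\Delta^n,A)$ but using only this family. By Lemma~\ref{lem:diagrams}(3), every diagram on the empty family is constantly $\unit$, so $N_{n+1}$ is contractible.

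Theorem~\ref{thm:reedy} applies to $I_{m+1}$ and the single object $\up m$. It identifies $N_m$ with the type of $\tup{X,e}:N_{m+1}$ together with a family $Y:X(\up m)\to\Null$ and an equivalence $A_m\simeq(x)\times Yx$. Fibers of maps between null types are null, so the last two components amount to a function $A_m\to X(\up m)$.

For $m=n$, the codomain of this function is contractible. For $m<n$, the map $h_{\up(m+1)}\To h_{\up m}$ is an $I_{m+1}$-equivalence, so the action gives an equivalence $X(\up m)\simeq X(\up(m+1))\simeq A_{m+1}$. Thus $N_m\simeq N_{m+1}\times(A_m\to A_{m+1})$. By naturality of the projection $X.Y\To X$, the new component is $\xi_{m,m+1}$ and the later functions are unchanged. The claim follows by descending induction on $m$.
\end{proof}

\begin{theorem}
\label{thm:nerve}
Let $O$ and $E$ be types and $A:O\to E\to\Null$. Suppose we are given subtypes
\[
H(o,o')\subseteq\big((e:E)\to A\,o\,e\to A\,o'\,e\big)
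\]
which are closed under composition of functions and satisfy the univalence condition. Then there is an $(\infty,1)$-category with objects $O$, hom-types equivalent to $H$, and composition given by composition of functions.
\end{theorem}
\begin{proof}
For $\tup{W,o}:K_O$, let $F\tup{W,o}$ be the subtype of those
\[
\xi:(e:E)\to N(W,\lambda w.\,A\,(ow)\,e)
\]
such that $\lambda e.(\xi e)_{w,w'}$ lies in $H(ow,ow')$ for every edge from $w$ to $w'$. By Lemma~\ref{lem:restriction}, $F$ is a wild presheaf, with values in a higher universe. By Lemma~\ref{lem:chains} and closure under composition, we have $F\tup{\Delta^n,o}\simeq\prod_{m<n}H(o_m,o_{m+1})$, which is null. Under this equivalence, restriction to the edge from $a$ to $b$ composes the entries between $a$ and $b$. So $F$ satisfies the Segal condition and has the stated composition.

Now apply Theorem~\ref{thm:completion} in the higher universe. The map $\eta:F\To LF$ is natural and is an equivalence at each labelled simplex. Hence $LF$ is Segal, with the same hom-types and composition as $F$.
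\end{proof}

\section{Examples}
\label{sec:examples}

We give two immediate consequences of Theorem~\ref{thm:nerve}, and then treat the smash product.

\subsection{Types and linked categories}

\begin{corollary}
The bridge-discrete types in $\UU$ and their functions form an $(\infty,1)$-category. So do the null types in $\UU$.
\end{corollary}
\begin{proof}
Take $E\eqdef\unit$ and let $H$ contain all functions. The invertible morphisms are the equivalences, so the univalence condition is that of $\UU$.
\end{proof}

\begin{corollary}
\label{cor:linked}
Every linked category which has null hom-types and satisfies the univalence condition extends to an $(\infty,1)$-category with the same objects, hom-types and composition.
\end{corollary}
\begin{proof}
Take $O$ and $E$ to be the objects, $A\,c\eqdef h_c$, and $H(c,d)\eqdef(h_c\To h_d)$. By Theorem~\ref{thm:free}(2), evaluation at $\id$ is an equivalence $H(c,d)\simeq\Hom(c,d)$. It preserves composition, since $\beta(\alpha(\id))=\beta(\id)\circ\alpha(\id)$ by naturality.
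\end{proof}

\subsection{The smash product}

Let $\Fin_*$ be the category whose objects are finite sets and whose morphisms $I\to J$ are the pointed functions $I_+\to J_+$, where $I_+\eqdef I+\unit$. Its hom-types are sets, so a functor into it is given by maps on objects and morphisms that preserve identities and composition. We write $\Hom_\alpha$ for the morphisms lying over $\alpha$. A morphism $c\to c'$ over $\alpha$ is \emph{cocartesian} when precomposition $\Hom_\beta(c',d)\to\Hom_{\beta\alpha}(c,d)$ is an equivalence for all $d$ and $\beta$. The following transcribes Lurie's definition \cite[2.0.0.7, 2.1.1.10]{ha}.

\begin{definition}
\label{def:monoidal}
A \emph{symmetric monoidal $(\infty,1)$-category} is an $(\infty,1)$-category with a functor to $\Fin_*$ satisfying three conditions.
\begin{enumerate}
\item For each $c$ over $I$ and $\alpha:I\to J$, there exists a cocartesian morphism out of $c$ over $\alpha$.
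\item Let $d$ lie over $J$, and let $d\to d_j$ be cocartesian over the projection $\rho_j:J\to\{j\}$ for each $j:J$. Then $\Hom_\alpha(c,d)\to\prod_j\Hom_{\rho_j\alpha}(c,d_j)$ is an equivalence for all $c$ and $\alpha$.
\item Every finite family $(d_j)$ of objects over singletons arises in this way from some $d$.
\end{enumerate}
Its underlying category is the fiber over a singleton. The tensor product of the $d_j$ is the target of the cocartesian morphism out of $d$ over the total function from $J$ to a singleton.
\end{definition}

A map out of a smash product is a function of several arguments which preserves the basepoint in each, coherently. We can express that coherence by polymorphism over $\Omega$. For a pointed type $X$ with basepoint $x_0$ and $\varphi:\Omega$, set
\[
X[\varphi]\eqdef(x:X)\times(\varphi\to x=x_0),
\]
pointed by $\tup{x_0,\lambda\_.\refl}$. All pointed types in this subsection lie in $\UU$.

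\begin{definition}
For a finite family $(X_i)_{i:S}$ of pointed types and a pointed type $Y$, the type of \emph{multimaps} is
\[
\Mul((X_i)_i;Y)\eqdef(\varphi:S\to\Omega)\to\big((i:S)\to X_i[\varphi_i]\big)\to Y[\exists i.\varphi_i].
\]
Multimaps compose by substitution, using the unique path in $\Omega$ that merges nested existentials.
\end{definition}

A pointed map $g:X\pto Y$, with basepoint path $g_0$, induces a unary multimap $\hat g$. It sends $\tup{x,p}$ to $gx$ paired with the function taking $t:\varphi$ to the composite $gx=gx_0=y_0$ of the image of $pt$ with $g_0$. The identity map induces the identity multimap.

\begin{lemma}
\label{lem:unary}
If $Y$ is null, then $g\mapsto\hat g$ is an equivalence $(X\pto Y)\simeq\Mul(X;Y)$.
\end{lemma}
\begin{proof}
A unary multimap consists of a function $k:((\varphi:\Omega)\times X[\varphi])\to Y$ and a path $k\tup{\varphi,\xi}=y_0$ whenever $\varphi$ holds. The type of $\varphi$ with a proof of $\varphi$ is contractible, and so is $X[\top]$. The second component therefore amounts to one path, at $\top$ and the basepoint.

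The projection $((\varphi:\Omega)\times X[\varphi])\to X$ has fibers $(\varphi:\Omega)\times(\varphi\to x=x_0)$. These are negligible: restricting from $\varphi$ to $\varphi\wedge\theta$, as $\theta$ varies, links any element to the unique one with $\varphi=\bot$. By Lemma~\ref{lem:null}(4), $k$ amounts to a function $X\to Y$. The resulting equivalence $\Mul(X;Y)\simeq(X\pto Y)$ sends $\hat g$ to $g$.
\end{proof}

\begin{lemma}
\label{lem:closed}
If $Y$ is null, there are equivalences $\Mul(\vec X,W;Y)\simeq\Mul(\vec X;W\pto Y)$ that commute with substitution into the arguments $\vec X$.
\end{lemma}
\begin{proof}
An element of $Y[\psi][\varphi]$ amounts to $y:Y$ with $q:\psi\to y=y_0$, $p:\varphi\to y=y_0$, and paths $qt=ps$ for $t:\psi$ and $s:\varphi$. Since $\varphi\vee\psi$ is the join of $\varphi$ and $\psi$, this gives $Y[\psi][\varphi]\simeq Y[\varphi\vee\psi]$. As $Y[\psi]$ is null, Lemma~\ref{lem:unary} gives the first equivalence in
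\[
\big((\varphi:\Omega)\to W[\varphi]\to Y[\varphi\vee\psi]\big)\simeq(W\pto Y[\psi])\simeq(W\pto Y)[\psi].
\]
The second holds because $Y[\psi]$ is the pointed fiber of the constant-function map $Y\to(\psi\to Y)$, and $W\pto-$ preserves fibers and products. To obtain the lemma, curry the argument $W$ and postcompose with this equivalence, taking for $\psi$ the disjunction of the propositions attached to $\vec X$. Both operations commute with substitution into $\vec X$.
\end{proof}

Call $m:\Mul(\vec X;Z)$ \emph{universal} when substituting $m$ is an equivalence $\Mul(Z,\vec W;Y)\simeq\Mul(\vec X,\vec W;Y)$ for every finite family $\vec W$ and every null $Y$. Identity multimaps are universal.

\begin{lemma}
\label{lem:universal}
Let $X_1,\ldots,X_n$ be pointed and bridge-discrete. There is a universal multimap from them to $Z\eqdef X_1\wedge\cdots\wedge X_n$, where the empty smash product is $\bool$.
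\end{lemma}
\begin{proof}
The smash product satisfies $(X\wedge W\pto Y)\simeq(X\pto(W\pto Y))$ \cite[Theorem 4.3.28]{vandoorn}, and $(\bool\pto Y)\simeq Y\simeq\Mul(\,;Y)$. By induction on $n$ and Lemma~\ref{lem:closed}, we obtain a family of equivalences $\kappa_Y:(Z\pto Y)\simeq\Mul(\vec X;Y)$ indexed by pointed null types $Y$.

Both sides are presheaves on the opposite of the linked category of Lemma~\ref{lem:linked}(2), with $g$ acting by postcomposition with $g$ and $\hat g$ respectively. By Theorems~\ref{thm:discrete-null} and~\ref{thm:pushout}, $Z$ is an object of that category. Put $m\eqdef\kappa_Z(\id)$. Theorem~\ref{thm:free}(1) gives $\kappa_Y(g)=\hat g\circ m$. By Lemma~\ref{lem:unary}, substituting $m$ is thus an equivalence when $\vec W$ is empty. Lemma~\ref{lem:closed} reduces the general case to this one.
\end{proof}

\begin{theorem}
\label{thm:smash}
There is a symmetric monoidal $(\infty,1)$-category whose underlying objects and morphisms are the pointed bridge-discrete types in $\UU$ and their pointed maps, and whose tensor product is the smash product.
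\end{theorem}
\begin{proof}
Let $O$ be the type of pairs of a finite set $I$ and a family $(X_i)_{i:I}$ of pointed bridge-discrete types. We want the morphisms $\tup{I,X}\to\tup{J,Y}$ over $\alpha$ to be
\begin{equation}
\label{eq:hom}
(j:J)\to\Mul((X_i)_{\alpha i=j};Y_j).
\end{equation}
To apply Theorem~\ref{thm:nerve}, we represent these as functions. Take $E\eqdef\UU\times\UU$ and define the null type
\[
A\tup{I,X}\tup{T,T'}\eqdef(\gamma:T\to I_+)\times(\gamma':T'\to I_+)\times\big((i:I)\to\neg\fib_{\gamma'}(i)\to X_i[\|\fib_\gamma(i)\|]\big).
\]
Thus $\gamma$ marks the arguments that are at the basepoint, and $\gamma'$ marks those that are withheld. Let $H(\tup{I,X},\tup{J,Y})$ consist of the families of functions which act on $\gamma$ and $\gamma'$ by postcomposition with a single pointed $\alpha:I_+\to J_+$. This $\alpha$ is unique, as we see by taking $\gamma$ to be the identity and the third component to be basepoints. The equations involved lie in sets, so $H$ is a subtype. It contains identities and is closed under composition, and passing to $\alpha$ preserves both.

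An element $(f_j)_j$ of \eqref{eq:hom} determines an element of $H$ over $\alpha$, as follows. If $j$ is not withheld by $\alpha\gamma'$, then no $i$ over $j$ is withheld by $\gamma'$. So we may apply $f_j$ to those arguments, with $\varphi_i\eqdef\|\fib_\gamma(i)\|$. The disjunction of these $\varphi_i$ is $\|\fib_{\alpha\gamma}(j)\|$, as required. This assignment takes substitution of multimaps to composition of functions.

We claim that it is an equivalence. Both sides are products over $j:J$, so fix $j$ and let $S\subseteq I$ be its preimage. Replace $\gamma$ and $\gamma'$ by their families of fibers. The $j$th component of an element of $H$ over $\alpha$ is then a dependent function on a product indexed by $i:I_+$, with the following factors.
\begin{itemize}
\item For $i\in S$, the factor is $(B_i:\UU)\times X_i[\|B_i\|]$, since the fiber of $\gamma'$ is assumed empty.
\item For $i\in I\setminus S$, it is $Q_i\eqdef(B,B':\UU)\times(\neg B'\to X_i[\|B\|])$.
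\item For the basepoint, it is $\UU\times\UU$.
\end{itemize}
The codomain is the null type $Y_j[\exists i{:}S.\|B_i\|]$. Our assignment is precomposition with the projection from this product to $\prod_{i:S}(\varphi_i:\Omega)\times X_i[\varphi_i]$. By Lemma~\ref{lem:null}(4), it suffices to show that the fibers of the projection are negligible. They are finite products of types of three kinds, and we may link one coordinate at a time.
\begin{itemize}
\item In $\UU$, the function $\theta\mapsto(\theta\to B)$ links any $B$ to $\unit$.
\item In $(B:\UU)\times(\|B\|=\varphi)$, the function $\theta\mapsto\varphi\times(\theta\to B)$ links any $B$ to $\varphi$.
\item In $Q_i$, first vary $B'$ through $\theta\to B'$, restricting the third component along $\neg(\theta\to B')\to\neg B'$. This reaches $B'=\unit$, where the third component is unique. Then link $B$ to $\unit$.
\end{itemize}
This proves the claim.

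An invertible morphism must lie over a bijection. By Lemma~\ref{lem:unary}, a morphism over a bijection is a family of pointed maps, and it is invertible just when they are all equivalences. So the univalence condition follows from univalence of $\UU$. Theorem~\ref{thm:nerve} now gives an $(\infty,1)$-category over $\Fin_*$ with hom-types \eqref{eq:hom}.

A morphism whose components $f_j$ are all universal is cocartesian, as we see by substituting them one at a time. Lemma~\ref{lem:universal} therefore gives condition (1) of Definition~\ref{def:monoidal} and identifies the tensor product. The identity multimap of $Y_j$ gives a cocartesian morphism $\tup{J,Y}\to\tup{\{j\},Y_j}$ over $\rho_j$, and composing with it selects the $j$th factor of \eqref{eq:hom}. Cocartesian lifts are unique up to invertible morphisms, so conditions (2) and (3) follow.
\end{proof}

\section{Related and future work}
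\label{sec:related}

\paragraph{Parametric type theory}
We work in the theory of Cavallo and Harper \cite{ch19,ch21}, whose parametricity primitives descend from Bernardy, Coquand and Moulin \cite{bcm}. A variant is implemented in \texttt{Agda --bridges} \cite{bridges}. Cavallo and Harper obtain coherence laws for the smash product by characterizing its polymorphic endomorphisms. Without parametricity, Ljungstr\"om \cite{ljungstrom} constructs the $1$-coherent symmetric monoidal structure, following work of Brunerie \cite{brunerie} and van Doorn \cite{vandoorn}. Those results apply to all pointed types, but they do not assemble the laws into a fully coherent structure. Theorem~\ref{thm:smash} does so for the bridge-discrete types. Our multimaps adapt the familiar description of the smash product by Day convolution on arrows (see, for example, \cite[Appendix A]{blans}), with $\Omega$ in place of the walking arrow.

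\paragraph{Automatic naturality}
That parametricity implies naturality goes back to Reynolds and Wadler \cite{reynolds,wadler}, and Freyd, Robinson and Rosolini \cite{frr} prove a realizability version. Null types are a homotopical form of the discrete objects of the effective topos \cite{hrr}, and their definition is a uniformity principle in the sense of intuitionistic mathematics. Aberl\'e \cite{aberle} derives free theorems from an interval on which maps into discrete types are constant, and applies them to higher inductive types. The type $e_\varphi$ of Lemma~\ref{lem:linked} is the $\mathsf{Glue}$ construction of \cite{cchm} for an arbitrary map and proposition, and is related to Escard\'o's flabby types \cite{escardo}. The tower in Theorem~\ref{thm:completion} dualizes the usual construction of a cellular approximation. What we add is that these ingredients yield whole $\infty$-categories of diagrams.

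\paragraph{Semisimplicial types}
Two-level type theory defines semisimplicial types and more general diagrams using a strict equality \cite{2ltt,ks}. Herbelin and Ramachandra \cite{hr} use the pattern of iterated parametricity to define semisimplicial sets in indexed form. The idea of Section~\ref{sec:sst} is due to Kolomatskaia and Shulman \cite{dtt}, who make the slice a destructor of a new \emph{displayed coinductive type} and construct that type in their model as the limit of a tower. Theorem~\ref{thm:sst} shows that, given internal parametricity, such a tower can be defined by recursion inside the theory. It also suffices for bridges in function types and the universe to be characterized up to equivalence.

\paragraph{Directed type theory}
Functoriality and naturality are also automatic in the simplicial type theory of Riehl and Shulman \cite{rs}. Gratzer, Weinberger and Buchholtz construct the $\infty$-categories of spaces and of $\infty$-categories in an extension of it by modalities and axioms \cite{gwb24,gwb26}. That line of work has developed much more category theory than we have. There, however, the directed structure is postulated, whereas our higher categories are defined in a theory with an operational semantics.

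\paragraph{Future work}
Outside of Section~\ref{sec:sst}, our diagrams take null values, which excludes the universes. We have not constructed a general theory of diagrams for all types, nor compared our two notions of semisimplicial type uniformly in the dimension. We also do not address the question in \cite{ch19} of which theorems transfer to ordinary cubical type theory. Sections~\ref{sec:free} to~\ref{sec:cats} are valid there, but it takes parametricity or some other non-classical principle to show that $\bool$ is null. Finally, our proofs have not been mechanized. Only Sections~\ref{sec:imports} to~\ref{sec:null} would need a proof assistant with bridges.

\appendix

\section{Diagrams in an $\infty$-topos}
\label{app:semantics}

We use two external results. The first is Shulman's theorem \cite{shulman} that, given enough inaccessible cardinals, every Grothendieck $\infty$-topos interprets type theory with univalent universes, which classify small maps. The second is the dual of \cite[Corollary 4.7.3.16]{ha}.

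\begin{recollection}
\label{rec:comonadic}
Let $\Theta:\mathcal{D}\to\mathcal{D}'$ be a functor of $\infty$-categories commuting with functors $G:\mathcal{D}\to\mathcal{B}$ and $G':\mathcal{D}'\to\mathcal{B}$. Suppose that $\mathcal{D}$ and $\mathcal{D}'$ have totalizations of cosimplicial objects, and that $G$ and $G'$ preserve them, are conservative, and have right adjoints $R$ and $R'$. If the induced map $\Theta R\to R'$ is invertible, then $\Theta$ is an equivalence.
\end{recollection}

\begin{proof}[Proof of Theorem~\ref{thm:semantics}]
We regard $C$ as a constant internal category. Pullback to $\mathcal{E}/\Gamma$ preserves all the type formers, so we may assume that $\Gamma$ is terminal. Let $\mathcal{N}\subseteq\mathcal{E}$ be the full subcategory of small null objects, and let $K$ interpret the type of objects of $\PSh(C)$. Let $\mathcal{D}\subseteq\mathcal{E}/K$ be the full subcategory of diagrams. By univalence, the points of $\Diag(C)$ form the maximal subgroupoid of $\mathcal{D}$. So it suffices to prove that $\mathcal{D}$ is equivalent to $\mathcal{D}'\eqdef\mathrm{Fun}(C^{\mathrm{op}},\mathcal{N})$.

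Identify each object $c$ of $C$ with its representable. The families $h_c$ are $0$-truncated objects of $\mathcal{E}/K$. Such objects form an ordinary category, so $c\mapsto h_c$ is a functor $C\to\mathcal{E}/K$. The operation $\To$ is the internal hom of $\mathcal{E}/K$ followed by dependent product along $K$, and is thus a functor of two variables. We obtain
\[
\Theta:\mathcal{D}\to\mathcal{D}',\qquad\Theta(X)(c)\eqdef(h_c\To X).
\]
By Theorem~\ref{thm:free}(2), $\Theta(X)(c)\simeq Xc$ naturally in $X$. Hence the values lie in $\mathcal{N}$, and $\Theta$ commutes with the evaluation functors $G,G'$ to $\mathcal{B}\eqdef\prod_{c\in C}\mathcal{N}$.

Products over a constant set are external products. So by Lemmas~\ref{lem:null}(2) and~\ref{lem:diagrams}(2), $\mathcal{D}$ and $\mathcal{D}'$ have pullbacks and countable products, computed pointwise. They therefore have totalizations, preserved by $G$ and $G'$. Both functors are conservative, the first by Lemma~\ref{lem:diagrams}(3).

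By \eqref{eq:cofree}, $G$ has the right adjoint $R\eqdef R_I$, where $I$ is the family of representables, and the counit is evaluation at $\id$. The right adjoint of $G'$ is $(R'Z)(d)=\prod_{g:c\to d}Zc$. At $d$, the comparison $\Theta RZ\to R'Z$ is the map
\[
(h_d\To RZ)\to\prod_{g:c\to d}Zc
\]
whose component at $g$ restricts along $g$ and applies the counit. This is the equivalence \eqref{eq:cofree} for $F\eqdef h_d$, since $h_d(c)$ is the constant set of morphisms $c\to d$. By Recollection~\ref{rec:comonadic}, $\Theta$ is an equivalence.
\end{proof}

\end{document}
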